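\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{(\mathcal{T})}
\newcommand{\Mz}{(\mathcal{M}_z)}
\newcommand{\sg}{\sigma}

\numberwithin{equation}{section}

\begin{document}

\title[Hamiltonian paths with prescribed ends]{Hamiltonian paths with prescribed ends under a Meyniel-type condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C20, 05C38, 05C40, 05C45}
\keywords{digraph, hamiltonian path, hamiltonian-connected, degree condition, connectivity}

\begin{abstract}
Let $D$ be a digraph of order $n$ in which any two non-adjacent vertices have degree sum at least $2n+1$. Thomassen conjectured in 1980 that if $D$ is $4$-strong, then it has a hamiltonian $(s,t)$-path for all distinct $s$ and $t$. We prove this whenever $st$ is not an arc, and for all $s$ and $t$ when $D$ is $5$-strong. Both statements follow from a sharp criterion: a $2$-strong $D$ has a hamiltonian $(s,t)$-path if it has four internally disjoint $(s,t)$-paths of length at least two. We also show, with no connectivity assumption, that $D$ has a hamiltonian $(s,t)$-path if and only if it has a spanning acyclic subdigraph whose only source is $s$ and whose only sink is $t$.
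\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

This article deals with the question of when a degree condition of Meyniel's type forces a hamiltonian path with given initial and terminal vertices. Terminology is collected in Section~\ref{subsec:not}. The condition in question was proposed by Thomassen~\cite{T}.

\begin{definition}
\label{def:T}
A digraph $D$ of order $n$ satisfies \emph{condition $\T$} if
\[
d_D(u)+d_D(v)\geq 2n+1
\]
for any two distinct non-adjacent vertices $u$ and $v$.
\end{definition}

We prove the following.

\begin{theorem}
\label{thm:main}
Let $D$ be a $2$-strong digraph satisfying condition $\T$, and let $s$ and $t$ be distinct vertices. If $D$ contains four internally disjoint $(s,t)$-paths of length at least two, then $D$ contains a hamiltonian $(s,t)$-path.
\end{theorem}

To put this in context, we recall the basic degree condition for hamiltonian cycles, together with an extension of it that we shall use.

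\begin{theorem}[{Meyniel, 1973, \cite{M}}]
\label{thm:Mey}
A strong digraph $D$ of order $n\geq2$ is hamiltonian if $d_D(u)+d_D(v)\geq2n-1$ for any two distinct non-adjacent vertices $u$ and $v$.
\end{theorem}

\begin{theorem}[{Berman \& Liu, 1998, \cite{BL}}]
\label{thm:BL}
Let $D$ be a strong digraph of order $n\geq2$, and let $X\subset V(D)$. If $d_D(u)+d_D(v)\geq2n-1$ for any two distinct non-adjacent vertices $u,v\in X$, then some cycle of $D$ contains $X$.
\end{theorem}

A bipartite counterpart of Theorem~\ref{thm:Mey} was found by Adamus and Adamus~\cite{AA}.

Degree conditions for hamiltonian cycles often yield hamiltonian paths with prescribed ends after a small increase of the bound. For example, Overbeck-Larisch~\cite{OL} showed that $D$ is strongly hamiltonian-connected if $d_D^+(u)+d_D^-(v)\geq n+1$ whenever $u\neq v$ and $uv\notin A(D)$. Meyniel's condition does not behave in this way. Condition $\T$ holds vacuously in every semicomplete digraph, and there the answer is governed by connectivity.

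\begin{theorem}[{Thomassen, 1980, \cite{T}}]
\label{thm:T}
If a $2$-strong semicomplete digraph contains three internally disjoint $(s,t)$-paths of length at least two, then it contains a hamiltonian $(s,t)$-path. In particular, every $4$-strong semicomplete digraph is strongly hamiltonian-connected.
\end{theorem}

The second statement fails for $3$-strong tournaments~\cite{T}. It was extended to locally semicomplete digraphs by Guo~\cite{G}. Thomassen asked for an extension in another direction, which appears as Conjecture~1.6.8 in the survey~\cite{BeT}.

\begin{conjecture}[{Thomassen, 1980, \cite{T}}]
\label{conj:T}
Every $4$-strong digraph satisfying condition $\T$ is strongly hamiltonian-connected.
\end{conjecture}

The closest earlier results require large degrees at $s$ and $t$. Overbeck-Larisch~\cite{OL} found a hamiltonian $(s,t)$-path in every $2$-strong digraph that satisfies condition $\T$ and $d_D^+(s)+d_D^-(t)\geq n+1$. Darbinyan~\cite{D2} obtained a result of the same kind for $3$-strong digraphs under a minimum degree condition. He had shown earlier~\cite{D1} that a $3$-strong digraph of minimum degree at least $n+1$ need not be strongly hamiltonian-connected. We know of no published proof of Conjecture~\ref{conj:T} with any constant in place of~$4$. By Menger's theorem, Theorem~\ref{thm:main} gives the following.

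\begin{corollary}
\label{cor:main}
Let $D$ be a digraph satisfying condition $\T$.
\begin{itemize}
\item[(a)] If $D$ is $4$-strong, then it contains a hamiltonian $(s,t)$-path for all distinct $s$ and $t$ with $st\notin A(D)$.
\item[(b)] If $D$ is $5$-strong, then it is strongly hamiltonian-connected.
\end{itemize}
\end{corollary}

\begin{remark}
\label{rem:left}
This does not settle Conjecture~\ref{conj:T} in full. The case left open is that $st$ is an arc and some three vertices other than $s$ and $t$ meet all the remaining $(s,t)$-paths.
\end{remark}

On the way to Theorem~\ref{thm:main} we obtain a necessary and sufficient condition, in which connectivity plays no role. For tournaments it is due to Thomassen~\cite{T}.

\begin{theorem}
\label{thm:acyclic}
Let $D$ be a digraph satisfying condition $\T$, and let $s$ and $t$ be distinct vertices. Then $D$ contains a hamiltonian $(s,t)$-path if and only if it has a spanning acyclic subdigraph in which $s$ is the only vertex of indegree zero and $t$ is the only vertex of outdegree zero.
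\end{theorem}

The next two examples show that neither the degree bound nor the number of paths in Theorem~\ref{thm:main} can be lowered.

\begin{example}
\label{ex:1}
The complete bipartite digraph with two colour classes of cardinality $a\geq2$ is $a$-strong, and all its degree sums equal $2n$. Let $s$ and $t$ lie in the same class. Then there is no hamiltonian $(s,t)$-path. On the other hand, list $s$, then one vertex of the opposite class, then the vertices of the first class other than $s$ and $t$, then the rest of the opposite class, and finally $t$. The arcs going forward in this list form a subdigraph as in Theorem~\ref{thm:acyclic}. Hence $2n+1$ cannot be replaced with $2n$ in any of our results.
\end{example}

\begin{example}
\label{ex:2}
For $k\geq3$, let $D$ have the $n=k+5$ vertices $s,t,v,v',x_0,\dots,x_k$ and the following arcs:
\begin{itemize}
\item[(a)] $x_{i-1}x_i$ for $1\leq i\leq k$, and $x_jx_i$ for $0\leq i<j\leq k$;
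\item[(b)] both arcs between $v$ and each of $v'$, $x_1$, $x_2$;
\item[(c)] $x_iv$ for $3\leq i<k$, $x_iv'$ for $3\leq i\leq k$, and $v'x_0$;
\item[(d)] $sv$, $sv'$, $sx_1$, $vt$, $v't$, $x_2t$, all arcs into $s$, and all arcs out of $t$.
\end{itemize}
This digraph is $2$-strong and contains the paths $(s,v,t)$, $(s,v',t)$ and $(s,x_1,x_2,t)$. Its non-adjacent pairs are $\{v,x_0\}$ and $\{v,x_k\}$, with degree sum $2n+1$, and $\{v',x_1\}$ and $\{v',x_2\}$, with degree sum $2n+2$.

Suppose that $P$ is a hamiltonian $(s,t)$-path. It can leave $x_0$ only by $x_0x_1$, and for $i\geq3$ it can enter $\{x_i,\dots,x_k\}$ only by $x_{i-1}x_i$. So it contains $(x_0,x_1)$ and $(x_2,\dots,x_k)$. Either $P$ uses $x_1x_2$, or $v$ is both the successor of $x_1$ and the predecessor of $x_2$. In both cases $P$ has a subpath from $x_0$ to $x_k$ through all the $x_i$. Then $v'$ must both precede and follow this subpath, which is impossible. Thus the three paths of Theorem~\ref{thm:T} do not suffice under condition $\T$.
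\end{example}

\subsection{Notation and terminology}
\label{subsec:not}

Digraphs are finite and have no loops or multiple arcs; cycles of length two are allowed. The vertex set and the arc set of $D$ are $V(D)$ and $A(D)$. If $uv\in A(D)$, we say that $u$ \emph{dominates} $v$ and write $u\to v$. Two vertices are \emph{adjacent} if one of them dominates the other, and $D$ is \emph{semicomplete} if any two of its vertices are adjacent. The \emph{degree} $d_D(u)$ is the sum of the outdegree $d_D^+(u)$ and the indegree $d_D^-(u)$.

Paths and cycles are directed, and we often identify them with their vertex sets. The \emph{length} of a path is the number of its arcs, and its \emph{inner} vertices are those other than the first and the last. An \emph{$(s,t)$-path} is a path from $s$ to $t$. A digraph is \emph{strong} if it has an $(s,t)$-path for all distinct $s$ and $t$, and \emph{strongly hamiltonian-connected} if these paths can be chosen to contain all the vertices. It is \emph{$k$-strong} if it has more than $k$ vertices and remains strong after the removal of any set of fewer than $k$ vertices.

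For distinct vertices $u$ and $w$, let $\sg(u,w)\in\{-1,0,1\}$ be the number of arcs between them, minus one. We put $\sg(u,u)=1$ and $\sg(u,W)=\sum_{w\in W}\sg(u,w)$. Thus, in a digraph $D$ of order $n$,
\begin{equation}
\label{eq:sigma}
\sg(u,V(D))=d_D(u)-n+2\,.
\end{equation}

\subsection{Plan of the proof}
Following Overbeck-Larisch~\cite{OL}, we merge $s$ and $t$ into one vertex $z$. The task is then to find a hamiltonian cycle in a digraph that satisfies Meyniel's condition away from $z$. In Section~\ref{sec:lemmata} we relax this task twice. First, a spanning acyclic structure is as good as a hamiltonian cycle (Lemma~\ref{lem:merge}). Second, such a structure need not be spanning: it is enough that it meet certain sets, called pockets (Lemma~\ref{lem:hit}). Any two disjoint pockets are joined by an arc, so pockets behave much like the vertices of a semicomplete digraph. As in~\cite{AA}, we also use that a form of the degree condition is inherited by the part of the digraph not yet covered (Lemma~\ref{lem:cycle}).

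In Section~\ref{sec:proof} we keep three of the four given paths and find a cycle, disjoint from them, through the pockets that they miss. As in the semicomplete case~\cite{T}, the given paths provide the way into and out of the rest of the digraph. The fourth path yields a stretch of the cycle that cannot be entered, and a degree count at a pocket in this stretch finishes the proof.

\section{Lemmata}
\label{sec:lemmata}

\begin{definition}
\label{def:Mz}
Let $H$ be a digraph of order $N\geq2$ with a distinguished vertex $z$. We say that $H$ satisfies \emph{condition $\Mz$} if $d_H(u)+d_H(v)\geq2N-1$ for any two distinct non-adjacent vertices $u,v\neq z$. By \eqref{eq:sigma}, this inequality is equivalent to
\begin{equation}
\label{eq:M}
\sg(u,V(H))+\sg(v,V(H))\geq3\,.
\end{equation}
\end{definition}

The first lemma is the reduction from~\cite{OL} (see also~\cite{D1}).

\begin{lemma}
\label{lem:reduce}
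Let $D$ be a digraph of order $n\geq3$ satisfying condition $\T$, and let $s\neq t$. Form $H$ from $D-\{s,t\}$ by adding a vertex $z$, with $z\to u$ if $su\in A(D)$ and $u\to z$ if $ut\in A(D)$. Then $H$ satisfies condition $\Mz$, and the cycles of $H$ through $z$ correspond to the $(s,t)$-paths of $D$ of length at least two. If $D$ is $2$-strong, then $H$ is strong.
\end{lemma}

\begin{proof}
A vertex $u\neq s,t$ loses at most the arcs $us$ and $tu$. So non-adjacent pairs have degree sum at least $2n-3=2(n-1)-1$ in $H$. The correspondence is clear. If $D-t$ is strong, then $z$ reaches every vertex of $H$, and if $D-s$ is strong, then every vertex reaches $z$.
\end{proof}

For the rest of this section, $H$ is a digraph satisfying condition $\Mz$, and $V=V(H)$.

\begin{definition}
\label{def:thread}
A \emph{thread} is a linearly ordered subset of $V\setminus\{z\}$ in which every vertex is dominated by $z$ or by an earlier vertex, and dominates $z$ or a later vertex.
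\end{definition}

Disjoint threads written one after another form a thread. Let $F$ be a thread and let $a,b\in F\cup\{z\}$. The pair $(a,b)$ is \emph{admissible} if $a=z$, or $b=z$, or $a$ precedes $b$ in some ordering of the set $F$ as a thread. An \emph{ear} of $F$ is a path from $a$ to $b$ (a cycle, if $a=b=z$) such that $(a,b)$ is admissible and the inner vertices form a non-empty set disjoint from $F\cup\{z\}$. The inner vertices of an ear can be added to the thread: in a suitable ordering of $F$, place them just after $a$, or at the beginning if $a=z$.

The next lemma is the standard insertion argument (cf.~\cite{BoT}).

\begin{lemma}
\label{lem:insert}
Let $u,w_1,\dots,w_h$ be distinct vertices. If there is no $i$ such that $w_i\to u\to w_{i+1}$, then $\sg(u,\{w_1,\dots,w_h\})\leq1$.
\end{lemma}

\begin{proof}
For each $i<h$, at most one of the arcs $w_iu$ and $uw_{i+1}$ is present. Together with $uw_1$ and $w_hu$, this allows at most $h+1$ arcs.
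\end{proof}

\begin{lemma}
\label{lem:merge}
If $V\setminus\{z\}$ can be ordered as a thread, then $H$ is hamiltonian.
\end{lemma}

\begin{proof}
A \emph{configuration} consists of a path $Q=(q_0,\dots,q_m)$ with $q_0=z$ and $m\geq0$, and a linear order on the non-empty set $R=V\setminus Q$, such that every vertex of $R$ is dominated by $q_m$ or by an earlier vertex of $R$, and dominates $z$ or a later vertex of $R$. By hypothesis, there is a configuration with $m=0$.

Call an arc inside $R$ \emph{forward} if it agrees with the order. Call a vertex of $R$ a \emph{source} if no forward arc enters it. Every source is dominated by $q_m$, and every vertex of $R$ can be reached from a source along forward arcs. Consider the configurations with $|R|$ minimum and, subject to this, with the fewest sources.

If $|R|=1$, then $H$ is hamiltonian, so suppose that $|R|\geq2$. If the first vertex of $R$ were the only source, then appending it to $Q$ would give a configuration with smaller $R$. Hence there are two distinct sources $u$ and $u'$. Let $U$ be the set of vertices that can be reached along forward arcs from $u$ and from no other source, and define $U'$ likewise for $u'$. These sets are disjoint, with $u\in U$ and $u'\in U'$. Among the configurations under consideration and their pairs of sources, make a choice that minimises $|U|+|U'|$.

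A forward arc that ends in $U$ also starts in $U$, and the same is true of $U'$. So if we move $U$ to the front of $R$ and put $U'$ just after it, keeping the order within each of $U$, $U'$ and the rest, then all forward arcs stay forward. No new source appears, and hence, by minimality, the set of sources is unchanged. The two sets defined by $u$ and $u'$ can only shrink. An arc from $U$ to $U'$ would now be forward, and its terminal vertex would drop out of $U'$, contrary to our choice. By symmetry, there is no arc from $U'$ to $U$ either.

Now list the vertices of $R\setminus(U\cup U')$ in their order, followed by $q_0,\dots,q_m$, and call this sequence $L$. Insert vertices of $U$ into $L$ one at a time, for as long as possible, where $x$ may be put between consecutive terms $w$ and $w'$ of the current sequence if $w\to x\to w'$. If some $x\in U$ is left over, then Lemma~\ref{lem:insert} gives
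\[
\sg(x,V)\leq 1+|U|-|U'|\,.
\]
Do the same for $U'$, starting again from $L$. If some $x'\in U'$ is left over, then $\sg(x',V)\leq1+|U'|-|U|$. Since $x$ and $x'$ would be non-adjacent, \eqref{eq:M} shows that they cannot both exist. We may thus assume that all of $U$ has been inserted into $L$.

In the resulting sequence, the terms from $z$ onwards form a path $Q'$ from $z$ to $q_m$. Let $R'$ consist of $U'$, in its order, followed by the terms that precede $z$. We check that this is a configuration. A vertex of $U\cap R'$ is dominated by an earlier vertex of $R'$ and dominates a later one or $z$, by the way it was inserted. Next, let $x\in R\setminus U$. The forward arcs inside $R\setminus U$ are still forward, and no forward arc went from $x$ to $U$. So $x$ dominates $z$ or a later vertex of $R'$. Moreover, $x$ could be reached along forward arcs from a source other than $u$, and such a path avoids $U$. So $x$ is one of the old sources or is dominated by an earlier vertex of $R'$.

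We have found a configuration with $|R'|\leq|R|$ and with fewer sources, which is a contradiction.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:acyclic}}
A hamiltonian $(s,t)$-path is itself a subdigraph of the required kind. Conversely, suppose that such a subdigraph exists. The case $n=2$ is trivial, so let $n\geq3$ and let $H$ be as in Lemma~\ref{lem:reduce}. Order the vertices of $D$ so that all arcs of the subdigraph go forward, and delete $s$ and $t$. The result is a thread of $H$. By Lemma~\ref{lem:merge}, $H$ is hamiltonian, and so $D$ has a hamiltonian $(s,t)$-path.
\qed
\medskip

\begin{definition}
\label{def:pocket}
A non-empty set $K\subset V\setminus\{z\}$ is \emph{loose} if no vertex of $K$ is adjacent to $z$, and at most one vertex outside $K$ forms a cycle of length two with a vertex of $K$. A \emph{pocket} is a loose set that is minimal with respect to inclusion.
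\end{definition}

If $K$ is a pocket, $u\in K$ and $W\subset V\setminus K$, then the definition gives
\begin{equation}
\label{eq:pocket}
\sg(u,W)\leq1\,,\qquad\text{and}\qquad \sg(u,W)\leq0\ \text{ if }z\in W\,.
\end{equation}

\begin{lemma}
\label{lem:pockets}
Every pocket induces a strong subdigraph. Between any two disjoint pockets there is an arc.
\end{lemma}

\begin{proof}
Join two vertices of a pocket $K$ by an edge if they form a cycle of length two. Each connected component of this graph is loose. By minimality the graph is connected, which proves the first statement.

Suppose that $K$ and $K'$ are disjoint pockets with no arc between them, and take $u\in K$ and $u'\in K'$. By \eqref{eq:pocket}, we have $\sg(u,V)\leq|K|-|K'|$ and $\sg(u',V)\leq|K'|-|K|$. This contradicts \eqref{eq:M}.
\end{proof}

\begin{lemma}
\label{lem:hit}
If $H$ is strong and some thread meets every pocket, then $H$ is hamiltonian.
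\end{lemma}

\begin{proof}
Let $F$ be a largest thread that meets every pocket. Then $F$ has no ear. By Lemma~\ref{lem:merge}, it suffices to show that $F=V\setminus\{z\}$. Suppose not, and let $K$ be the vertex set of a strong component of $H-F-z$.

If $z$ dominated a vertex of $K$, then this arc, followed by a shortest path to $F\cup\{z\}$, would be an ear. Similarly, no vertex of $K$ dominates $z$. A vertex outside $K$ that forms a cycle of length two with a vertex of $K$ must therefore lie in $F$. If there were two such vertices, then a path through $K$ from the earlier to the later one would be an ear. Hence $K$ is loose, and so it contains a pocket disjoint from $F$. This is a contradiction.
\end{proof}

We say that a thread $F$ \emph{misses} the pockets that are disjoint from it. By Lemma~\ref{lem:pockets}, each missed pocket lies in one strong component of $H-F-z$. The components that contain a missed pocket are called the \emph{essential components} for $F$. Any two of them are joined by an arc. So they can be numbered $S_1,\dots,S_l$ in such a way that, for $i<j$,
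\begin{itemize}
\item[(i)] there is no path from $S_j$ to $S_i$ in $H-F-z$, and
\item[(ii)] there is an arc from each pocket in $S_i$ to each pocket in $S_j$.
\end{itemize}

\begin{lemma}
\label{lem:chain}
Let $H$ be strong, and let $F$ be a thread with essential components $S_1,\dots,S_l$, where $l\geq2$. If $H-F$ contains a path from $S_l$ to $z$, then $H$ is hamiltonian.
\end{lemma}

\begin{proof}
Take a shortest path from $F\cup\{z\}$ to $S_1$, and let $a$ be its first vertex. Let $X$ consist of $S_1$ and the inner vertices of this path. Let $Y$ consist of $S_l$ and the inner vertices of the given path to $z$. By (i), the sets $X$, $Y$ and $S_2\cup\dots\cup S_{l-1}$ are pairwise disjoint. Order $X$ so that each of its vertices is dominated by $a$ or by an earlier one. Order $Y$ so that each of its vertices dominates $z$ or a later one.

Take a maximal family of disjoint paths in $S_2\cup\dots\cup S_{l-1}$, each of which starts at a vertex dominated by a vertex of $S_1$ and ends at a vertex dominating a vertex of $S_l$. Paths with one vertex are allowed. By (ii) and Lemma~\ref{lem:pockets}, every pocket in $S_2\cup\dots\cup S_{l-1}$ contains such a path. Hence it meets a member of the family.

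List $F$, then $X$, then the paths of the family, and then $Y$. Delete those vertices of $X\cup Y$ that lie on no path from $a$ to $z$ (a cycle, if $a=z$) whose inner vertices belong to the list, lie outside $F$, and occur in the order of the list. What remains is a thread. It contains $F$, all the paths of the family, and both ends of every arc from $S_1$ to $S_l$. By (ii), it therefore meets the pockets in $S_1$ and $S_l$ as well. Now apply Lemma~\ref{lem:hit}.
\end{proof}

In the next lemma and in Section~\ref{sec:proof}, the cycle $C$ is allowed to consist of a single vertex.

\begin{lemma}
\label{lem:cycle}
If a thread $F$ has exactly one essential component, then $H-F-z$ contains a cycle $C$ that meets every pocket missed by $F$.
\end{lemma}

\begin{proof}
Let $S$ be the essential component and let $X$ be the union of the missed pockets. We may assume that $|S|\geq2$. By \eqref{eq:pocket}, we have $\sg(u,V\setminus S)\leq0$ for all $u\in X$. So \eqref{eq:M} gives $\sg(u,S)+\sg(u',S)\geq3$ for distinct non-adjacent $u,u'\in X$. By \eqref{eq:sigma}, their degree sum in $S$ is at least $2|S|-1$. Now apply Theorem~\ref{thm:BL} to $S$ and $X$.
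\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

In view of Lemma~\ref{lem:reduce}, it suffices to prove the following version of Meyniel's theorem with one exceptional vertex.

\begin{theorem}
\label{thm:rooted}
Let $H$ be a strong digraph satisfying condition $\Mz$. If $H$ contains four cycles through $z$ that are disjoint apart from $z$, then $H$ is hamiltonian.
\end{theorem}

Suppose that $H$ is not hamiltonian, and put $V=V(H)$. By Lemma~\ref{lem:hit},
\begin{equation}
\label{eq:miss}
\text{every thread misses a pocket.}
\end{equation}
Removing $z$ from the four cycles leaves disjoint non-empty paths $P_1,\dots,P_4$, each of which is a thread.

\subsection{Releasing one path}
\label{subsec:release}
Consider the last essential component for the thread $P_1\cup\dots\cup P_4$, and a shortest path from it to $P_1\cup\dots\cup P_4\cup\{z\}$. We may assume that this path ends in $P_4\cup\{z\}$. From now on let
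\[
F=P_1\cup P_2\cup P_3\,.
\]
The words \emph{missed}, \emph{admissible} and \emph{ear} will refer to $F$. Since the three paths can be listed in any order, a pair $(a,b)$ in $F\cup\{z\}$ can fail to be admissible only if $a$ and $b$ lie on the same path $P_i$ and $b$ is at or before $a$.

From every missed pocket there is a path to $z$ in $H-F$. This is clear if the pocket meets $P_4$, and otherwise it follows from (ii) and the choice of $P_4$. By \eqref{eq:miss} and Lemma~\ref{lem:chain}, $F$ has exactly one essential component. By Lemma~\ref{lem:cycle}, we can thus find
\begin{itemize}
\item a cycle $C$ in $H-F-z$ that meets every missed pocket, and
\item a path $T$ from $C$ to $z$ with no inner vertex in $F\cup C$.
\end{itemize}
Choose the pair $(C,T)$ so that $T$ is as short as possible. Denote the vertices of $C$, in their cyclic order, by $c_1,\dots,c_m$, where $T$ starts at $c_m$.

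A vertex is \emph{free} if it lies outside $F\cup C\cup\{z\}$. An \emph{entrance} is a path from $F\cup\{z\}$ to $C$ whose inner vertices are free. An \emph{exit} is a path from $C$ to $F\cup\{z\}$ whose inner vertices are free.

\subsection{A stretch with no entrance}
\label{subsec:stretch}
As $H$ is strong, there is an entrance. Let $p$ be the least index such that an entrance ends at $c_p$. We claim that
\begin{equation}
\label{eq:stretch}
K_0\cap C\subset\{c_1,\dots,c_{p-1}\}\quad\text{for some missed pocket }K_0\,.
\end{equation}
Suppose instead that the path $(c_p,\dots,c_m)$ meets every missed pocket, and let $E$ be an entrance ending at $c_p$. If $E$ and $T$ have no common inner vertex, then $E$, $(c_p,\dots,c_m)$ and $T$ form an ear. Adding it to $F$ contradicts \eqref{eq:miss}. Otherwise, let $w$ be the last inner vertex of $E$ that lies on $T$. Follow $(c_p,\dots,c_m)$, then $T$ up to $w$, and then $E$ back to $c_p$. This is a cycle in $H-F-z$ that meets every missed pocket. The part of $T$ from $w$ to $z$ meets it only in $w$ and is shorter than $T$, contrary to the choice of $(C,T)$. This proves \eqref{eq:stretch}.

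\subsection{A blocked pocket}
\label{subsec:blocked}
Let $E$ be an entrance from a vertex $a$ to $c_p$. An exit is \emph{compatible} with $E$ if it has no inner vertex on $E$ and ends at a vertex $b$ such that $(a,b)$ is admissible. Let $r(E)$ be the largest index $i<p$ such that an exit compatible with $E$ starts at $c_i$, and put $r(E)=0$ if there is no such index. Fix an entrance $E$ to $c_p$ for which $r=r(E)$ is largest, let $a$ be its first vertex, and put
\[
I=\{c_{r+1},\dots,c_{p-1}\}\,,\qquad C'=(c_p,\dots,c_m,c_1,\dots,c_r)\,.
\]
If $r=0$, then $C'$ ends at $c_m$. The sets $I$ and $C'$ partition $C$.

There is a missed pocket $K$ with $K\cap C\subset I$. For $r=0$ this is \eqref{eq:stretch}. For $r>0$, the paths $E$ and $C'$ and a compatible exit from $c_r$ form an ear, and by \eqref{eq:miss} some missed pocket is disjoint from this ear.

Recall that $K$ is strong and meets $C$, and note that the vertices of $K\setminus C$ are free. This has two consequences.
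\begin{itemize}
\item[(A)] There is no path from $F\cup\{z\}$ to $K\cup I$ whose inner vertices are all free.
\end{itemize}
Indeed, such a path could be continued inside $K$, if necessary, until it first meets $C$. The resulting walk would contain an entrance ending in $I$, contrary to the choice of $p$. It follows from (A) that $E$ is disjoint from $K\cup I$, and that no vertex of $E$ other than $c_p$ dominates a vertex of $K$.
\begin{itemize}
\item[(B)] If there is a path from $K\cup I$ to a vertex $b\in F\cup\{z\}$ whose inner vertices are free and do not lie on $E$, then $(a,b)$ is not admissible.
\end{itemize}
Indeed, we can extend such a path backwards inside $K$, if necessary, until it first meets $C$. The resulting walk contains an exit from $I$ to $b$ with no inner vertex on $E$. By the definition of $r$, this exit is not compatible with $E$.

\subsection{Counting degrees}
\label{subsec:count}
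Let $P$ be the path among $P_1,P_2,P_3$ that contains $a$; if $a=z$, let $P$ be any one of them. Choose vertices $v$ and $v'$, one on each of the other two paths. The pairs $(a,v)$ and $(a,v')$ are admissible. So, by (A) and (B), neither $v$ nor $v'$ is adjacent to a vertex of $K\cup I$. Fix $u\in K$ and put
\[
g(w)=2\sg(u,w)+\sg(v,w)+\sg(v',w)\qquad(w\in V)\,.
\]
Applying \eqref{eq:M} to the pairs $u,v$ and $u,v'$, we get
\begin{equation}
\label{eq:six}
\sum_{w\in V}g(w)\geq6\,.
\end{equation}

Consider the path that follows $P$ from its first vertex to $a$, then $E$, and then $C'$. If $a=z$, consider instead the path that follows $E$ from its second vertex, and then $C'$. Let $b$ be the first vertex of this path that is dominated by $u$ or equals $c_p$, and let $Q$ be the part of the path from $b$ onwards. Note that $Q$ contains $C'$ and is disjoint from $K\cup\{v,v'\}$. We claim that
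\begin{equation}
\label{eq:outside}
g(w)\leq0\quad\text{for all }w\in V\setminus Q\,.
\end{equation}

If $w\in K\cup I$, then $\sg(v,w)=\sg(v',w)=-1$, and so $g(w)\leq0$. The same conclusion holds if $\sg(u,w)=-1$, and in particular for $w=z$. Suppose then that $w\notin Q\cup K\cup I$ and that $w$ is adjacent to $u$. Then $w\notin C\cup\{z\}$. If $w$ were on $E$, then by (A) it would be dominated by $u$, and so it would lie on $Q$. If $w$ were in $F$, then by (A) it would be dominated by $u$, and by (B) it would lie on $P$ at or before $a$, and so again on $Q$. Hence $w$ is free and does not lie on $E$. If $w\to u$, then neither $v$ nor $v'$ dominates $w$, by (A). If $u\to w$, then $w$ dominates neither $v$ nor $v'$, by (B). Therefore both $\sg(v,w)$ and $\sg(v',w)$ are at most $-\sg(u,w)$. This proves \eqref{eq:outside}.

By \eqref{eq:pocket}, we have $\sg(u,Q)\leq1$. So \eqref{eq:six} and \eqref{eq:outside} give $\sg(v,Q)+\sg(v',Q)\geq4$. If $Q$ has $h$ vertices, this means that there are at least $2h+4$ arcs between $\{v,v'\}$ and $Q$. At most four of them enter the first vertex of $Q$ or leave its last vertex. Each of the others has the form $xv$, $xv'$, $vy$ or $v'y$ for one of the $h-1$ arcs $xy$ of $Q$. Hence, for some arc $xy$ of $Q$, at least three of these four arcs are present. Exchanging $v$ and $v'$ if necessary, we obtain
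\begin{equation}
\label{eq:switch}
x\to v'\qquad\text{and}\qquad v\to y\,.
\end{equation}

\subsection{Switching}
\label{subsec:switch}
We show that \eqref{eq:switch} is impossible, wherever the arc $xy$ lies on $Q$.

\subsubsection*{Case 1.} The arc $xy$ lies on $C'$.
Go from $v$ to $y$, then around the whole of $C$ to $x$, and then to $v'$. Since $(v,v')$ is admissible, this is an ear. It meets every missed pocket, contrary to \eqref{eq:miss}.

\subsubsection*{Case 2.} The arc $xy$ lies on $P$.
Then $u\to b$, the vertex $b$ lies on $P$ at or before $x$, and $a$ lies on $P$ at or after $y$. List the path $P_i$ that contains $v$, then the part of $P$ from $y$ onwards, then the part of $P$ up to $x$, and finally the path $P_j$ that contains $v'$. By \eqref{eq:switch}, this is an ordering of $F$ as a thread. In it $a$ precedes $b$, so $(a,b)$ is admissible. This contradicts (B).

\subsubsection*{Case 3.} The arc $xy$ lies on $E$.
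Then $b\neq c_p$, and so $u\to b$. Let $E'$ be the entrance formed by the arc $vy$ and the part of $E$ from $y$ to $c_p$. If $b\in P$, let $W$ be the path $(u,b)$. Otherwise $b$ is an inner vertex of $E$, and we let $W$ go from $u$ to $b$, along $E$ to $x$, and then to $v'$. In both cases the inner vertices of $W$ are free and do not lie on $E'$, and $W$ ends on one of the paths $P_1,P_2,P_3$ that does not contain $v$. Extend $W$ backwards inside $K$, if necessary, until it first meets $C$. As $K$ is disjoint from $E$, we obtain an exit that starts in $I$ and is compatible with $E'$. Thus $r(E')>r$, contrary to the choice of $E$.
\medskip

This completes the proof of Theorem~\ref{thm:rooted}, and with it that of Theorem~\ref{thm:main}.\qed

\end{document}
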